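\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cm}{\langle C\rangle}
\newcommand{\hD}{\widehat{D^2}}

\begin{document}

\begin{center}
{\Large\bf Gravitational Memory for Large Data in General Relativity\\[5pt]
and its Sharp Bound by the Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
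\vspace{8pt}

\noindent{\bf Abstract:}
We prove a memory theorem for sources of arbitrary strength, with no assumption on their final state. It applies to globally hyperbolic spacetimes that satisfy the null energy condition and have a future complete null infinity of Bondi--Sachs type, in particular to such solutions of the Einstein vacuum and Einstein--Maxwell equations. Black holes are allowed. In every direction, the late time mean of the displacement of test masses is given by Christodoulou's formula, with the terms for matter radiation and recoil, up to a remainder bounded explicitly by the final Bondi mass. If all the mass is radiated, the formula is exact. Moreover, the permanent relative displacement at distance $r$ from a source of total mass $M_0$, initially at rest, is at most $M_0/r$, and the constant is optimal. The proof applies focusing and the area law to the boundary of the past of a point at null infinity.

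\tableofcontents

\section{Introduction and Main Results}

In this paper we study the memory of gravitational waves in spacetimes that need not be close to Minkowski space or to any other known solution. We derive a formula for the permanent displacement of test masses and a sharp upper bound for it. The source may contain black holes, an electromagnetic field, and any other matter obeying the null energy condition.

Memory was found in the linearized theory by Zel'dovich and Polnarev \cite{ZP}; see also Braginsky and Thorne \cite{BT}. Christodoulou \cite{Chr} discovered the nonlinear effect and expressed it through the energy radiated in each direction. His work rests on the stability theorem of Christodoulou and Klainerman \cite{CK}. Using Zipser's extension \cite{Zip} of that theorem, Bieri, Chen and Yau \cite{BCY} proved the corresponding formula for the Einstein--Maxwell (EM) equations.

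The sources of interest, such as mergers of compact objects, have large data. For them the equations at null infinity still give a balance law \cite{Fra}. But this law contains the late time limit of the mass aspect, which is an unknown function on the sphere, and it does not involve the magnetic part of the shear at all. For small data the stability theorems supply the missing information. For large data it has been supplied by assumption: the system is taken to become stationary, or to break up into freely moving bodies \cite{Chr,Tho,MW}. Without such an assumption the known a priori information is that the radiated energy is finite. This is compatible with a shear that grows almost like $u^{1/2}$ in the retarded time $u$, and it gives no bound in a fixed direction.

\medskip
Our main results are as follows. Let $C$ be the Bondi shear and $P(u)=(E,\vec P)$ the Bondi energy-momentum, with mass $M(u)$. We set $G=c=1$. For a trace-free symmetric tensor $S$ on $T_\omega S^2$ put $\|S\|=\max_{|e|=1}S(e,e)$. For a four-momentum $p$ and a function $f$ on $S^2$ put
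\begin{equation}\label{kernel}
\cT_\omega(p)=\frac{4\,(p^\perp\otimes p^\perp)^{TF}}{p^0-\vec p\cdot\omega},
\qquad
\cG[f](\omega)=\frac1{4\pi}\int_{S^2}f(x)\,\cT_\omega(1,x)\,d\Omega(x).
\end{equation}
Here $p^\perp$ is the projection of $\vec p$ to $T_\omega S^2$ and $TF$ denotes the trace-free part. These are the classical memory kernels \cite{BT,WW,Tho}. Let $C^+(\omega)$ be the limit of $C(u,\omega)$ as $u\to\infty$. If there is no limit, let it be any limit point of the time average (\ref{mean}) below; we prove that this average is bounded.

Consider a source initially at rest, with mass $M_0$ and shear $C^-$. Let $F/4\pi$ be the total energy radiated per unit solid angle, and let $P^+=(E^+,\vec P^+)$ and $M^+$ be the final Bondi energy-momentum and mass. Theorem \ref{displ} states that
\begin{equation}\label{main1}
C^+-C^-=\cG[F]+\cT_\omega(P^+)+\cR,
\qquad
\|\cR(\omega)\|\le\frac{2\,(M^+)^2}{E^+-\vec P^+\cdot\omega}\,.
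\end{equation}
The first term is the memory of \cite{Chr,BCY}, and the second is due to the recoil. If $P^+=0$, only the first term is present. So the formula of \cite{Chr,BCY} holds, in the mean, for solutions of any size that radiate all their mass. The same theorem gives
\begin{equation}\label{main2}
\|C^+(\omega)-C^-(\omega)\|\le 2M_0\qquad\text{for every }\omega\in S^2 .
\end{equation}
By Theorem \ref{sharp} the constant $2$ is optimal in the class of spacetimes considered. Both (\ref{main1}) and (\ref{main2}) follow from Theorem \ref{ineq}. That theorem is an a priori estimate for the averaged waveform, pointwise in the direction and uniform at late times, whose constants depend only on the geometry of a single outgoing null cone.

\medskip
We now state the hypotheses. We write $\gamma$, $D$, $\Delta$, $d\Omega$ for the metric, connection, Laplacian and area element of the unit sphere. The Einstein equations are $R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi T_{\mu\nu}$.

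\begin{Def}\label{rad}
A radiating spacetime is a smooth globally hyperbolic four-dimensional spacetime $(\cM,g)$ with the following properties.

\smallskip\noindent
(i) $R_{\mu\nu}X^\mu X^\nu\ge0$ for all null vectors $X$.

\smallskip\noindent
(ii) An open set $\cU\subset\cM$ carries coordinates $u\in(u_-,\infty)$, $r>r_0(u)$, $x\in S^2$, where $u_-\ge-\infty$ and $r_0>0$ is continuous. The slabs $[u_1,u_2]\times[R,\infty)\times S^2\subset\cU$ are closed in $\cM$, the vector $\partial_r$ is future directed, and
\begin{equation}\label{metric}
g=-e^{2\beta}(V\,du^2+2\,du\,dr)+r^2h_{AB}(dx^A-W^Adu)(dx^B-W^Bdu),\qquad\det h=\det\gamma .
\end{equation}
For some $0<\delta\le\frac12$ and smooth $C(u,x)$, $m(u,x)$,
\begin{equation}\label{exp}
\begin{aligned}
h&=\gamma+r^{-1}C+O(r^{-1-\delta}),&\qquad V&=1-2mr^{-1}+O(r^{-1-\delta}),\\
\beta&=O(r^{-1-\delta}),& W^A&=-\tfrac12r^{-2}D_BC^{AB}+O(r^{-2-\delta}).
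\end{aligned}
\end{equation}
The bounds on the remainders persist under up to two of the derivatives $\partial_u$, $r\partial_r$, $D$, and they are locally uniform in $u$.

\smallskip\noindent
(iii) If $p,p'\in\cU$ and $p'\in J^+(p)$, then $u(p')\ge u(p)$.

\smallskip\noindent
(iv) The function $\Psi=m-\frac14D^AD^BC_{AB}$ obeys Bondi's equation
\begin{equation}\label{bondi}
\partial_u\Psi=-\tfrac18|\partial_uC|^2-4\pi\tau,\qquad\tau=\lim_{r\to\infty}r^2T_{uu}\ge0 .
\end{equation}
\end{Def}

Conditions (ii) and (iv) are the leading part of the Bondi--Sachs description of null infinity \cite{BBM,Sac}; peeling is not required. They hold for vacuum and EM solutions with a smooth and future complete conformal boundary \cite{TW,vdB}. For a Maxwell field $\mathsf F$, condition (i) is automatic, and $4\pi\tau=|A|^2$ with $A_B=\lim\mathsf F_{uB}$. Condition (iii) says that no signal overtakes an outgoing wave front. The function $r_0$ and the constants in (\ref{exp}) may grow arbitrarily fast as $u\to\infty$.

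That $u$ extends to $+\infty$ is a form of weak cosmic censorship. We assume it, since it is needed in order to speak of a permanent displacement. We also do not claim that $\cR$ vanishes when $M^+>0$. For a remnant that breaks into free bodies with momenta $p_j$, the formula of \cite{BT} predicts $\cR=\sum\cT_\omega(p_j)-\cT_\omega(P^+)$. For this expression the bound in (\ref{main1}) is elementary. Our result is that it holds in the full theory, whatever the remnant is and does.

\medskip
The method is causal. Let $\cH$ be the boundary of the past of a point $(U,\omega)$ of null infinity; in Minkowski space it is a null plane. Penrose, Sorkin and Woolgar \cite{PSW} used focusing and time delay on such boundaries to prove positivity of mass. Hawking's area law \cite{Haw} was extended to nonsmooth horizons in \cite{CDGH}, and we use the support light cones of that work and of Galloway \cite{Gal}. For perturbed null planes, the relation between area growth and energy flux appears in \cite{JP,BS}. The same boundaries are used in \cite{BHK} for entropy bounds.

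We intersect $\cH$ with a fixed outgoing cone. The expansion of this section defines a positive measure on a plane. Its mass and its first moments are components of the Bondi energy-momentum. The new observations are that its trace-free second moment is determined by the time average of the waveform up to time $U$, and that the area law bounds the trace of the second moment. The main difficulty is that for large $U$ the generators of $\cH$ cross the unknown strong field region, where they may form caustics or pass close to black holes. The area law resolves this too: it leaves a coercive term, which absorbs all nonlinear errors.

\section{Null Asymptotics}

\subsection{Bondi Mass and Mean Shear}

Since $D^AD^BC_{AB}$ is orthogonal to the spherical harmonics of degree at most one,
\begin{equation}\label{P}
P(u)=(E,\vec P)=\frac1{4\pi}\int_{S^2}m\,(1,x)\,d\Omega=\frac1{4\pi}\int_{S^2}\Psi\,(1,x)\,d\Omega,
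\qquad M^2=E^2-|\vec P|^2 .
\end{equation}
Up to sign, $\Psi$ is Moreschi's supermomentum density \cite{Mor}. For $u>u_0>u_-$ we define the mean shear by
\begin{equation}\label{mean}
\Cm_{u_0}(u,\omega)=\frac2{(u-u_0)^2}\int_{u_0}^u(u-u')\,C(u',\omega)\,du' .
\end{equation}
We write $\hD\alpha$ for the trace-free Hessian of a function $\alpha$ on $S^2$.

\begin{Def}
A final value $C^+(\omega)$ of the shear is a limit point of $\Cm_{u_0}(u,\omega)$ as $u\to\infty$. The source is initially at rest with mass $M_0$ if $u_-=-\infty$ and, as $u\to-\infty$, $m$ tends uniformly to the constant $M_0$ and $C$ tends, with two angular derivatives, to a smooth tensor of the form $C^-=\hD\alpha^-$.
\end{Def}

If $C(u,\omega)$ converges, its limit is the only final value. The source is initially at rest, for example, if the solution is Schwarzschild or Reissner--Nordstr\"om near spatial infinity and is viewed in its rest frame. In \cite{CK,Chr,BCY} the parameter $u$ runs in the opposite direction, and the tensors $\Sigma$ and $\Xi$ correspond to constant multiples of $C$ and $\partial_uC$.

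We recall the classical properties of $\cG$. Since $\|\cT_\omega(1,x)\|=2(1+\omega\cdot x)$, it maps $L^1(S^2)$ boundedly into the continuous tensor fields. Let $\kappa=1-\omega\cdot x$. Differentiation in $\omega$ gives
\[
\hD(\kappa\log\kappa)=\tfrac14\cT_\omega(1,x),\qquad
(\Delta+2)(\kappa\log\kappa)=2\log\kappa+4-3\kappa,\qquad
\Delta\log\kappa=4\pi\delta_x-1 .
\]
Therefore
\begin{equation}\label{green}
\cG[f]=\hD\alpha\quad\text{whenever}\quad\tfrac18\Delta(\Delta+2)\alpha=f
\ \text{ modulo harmonics of degree}\le1 .
\end{equation}
As $\operatorname{div}\hD\alpha=\frac12D(\Delta+2)\alpha$, for a source initially at rest we obtain
\begin{equation}\label{early}
\lim_{u\to-\infty}\cG[\Psi(u)]=-C^- .
\end{equation}

\subsection{The Past of a Point at Null Infinity}\label{past}

In Sections \ref{past}--\ref{moments} we translate $u$ so that $u_0=0$. We fix $U>0$ and choose axes with $\omega=(0,0,1)$. We use the stereographic coordinates
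\[
z=\frac{x_1+ix_2}{1-x_3},\qquad\theta=\frac{2z}{|z|^2},\qquad\text{so that}\qquad
\kappa=\frac2{1+|z|^2},\quad d\Omega=\kappa^2d^2z .
\]
The point $\omega$ is $z=\infty$, or $\theta=0$. Let $\cN$ be the cone $\{u=0\}\subset\cU$. Choose $u_1\in(u_-,0)$, and choose $R_1$ so large that on the slab $\cS=\{u_1\le u\le U,\ r\ge R_1\}$ we have $V\le2$ and $\partial_u$ is timelike. Define
\[
\ell=\{u=U,\ x=\omega,\ r\ge R_1\},\qquad\cP=I^-(\ell),\qquad\cH=\partial\cP .
\]
The set $\cH$ is achronal. By (iii), $u\le U$ on $\overline\cP\cap\cU$. In this subsection the constants in $O(\cdot)$ may depend on $U$.

We first construct the light rays that end at $(U,\omega)$. Put $s=1/r$ and $a^{AB}=e^{2\beta}h^{AB}$. Up to parametrization, null geodesics are the orbits with $H=0$ of the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12r^2e^{2\beta}g^{\mu\nu}\xi_\mu\xi_\nu
=\xi_s(\xi_u+W^A\xi_A)+\tfrac12s^2V\xi_s^2+\tfrac12a^{AB}\xi_A\xi_B .
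\end{equation}
We use the coordinates $(u,s,\theta)$. By (\ref{exp}), the Hamiltonian vector field and its first derivatives in all variables other than $s$ are continuous up to $s=0$. For $y\in\mathbb R^2$ we prescribe at $s=0$
\begin{equation}\label{data}
u=U,\qquad\theta=0,\qquad\xi_u=-1,\qquad\xi_s=\tfrac12|y|^2,\qquad\xi_A=-y_A .
\end{equation}
There $\dot s=-1$, so $s$ can serve as the independent variable. We obtain a unique null geodesic $\Gamma_y$, which we extend maximally to the past. Together with its tangent it depends on $y$ in a $C^1$ way. It is future complete, since its affine parameter is comparable to $r$. In Minkowski space $\Gamma_y$ is the line in the direction $\omega$ with transverse position $y$.

\begin{The}\label{gen}
For every $p\in\cH\cap\cN$ there is a $y$ such that $\Gamma_y$ passes through $p$ and stays in $\cH$ to the future of $p$.
\end{The}

We call such a ray a generator through $p$.

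\medskip
\pf On a future causal curve in $\cS$, (\ref{metric}) gives $\dot u\ge0$ and $V\dot u+2\dot r\ge0$. So $v=r+u$ is nondecreasing. For large $r$ we also get $|\dot x|=O(v^{-1}\sqrt{\dot u\dot v}+v^{-2}\dot u)$. Consider a causal curve in $\overline\cP$ that starts in $\cS$ at a large radius $r$. It stays in $\cS$, and by the Cauchy--Schwarz inequality its angular length is $O(r^{-1/2})$. In particular
\begin{equation}\label{angle}
\operatorname{dist}(x,\omega)=O(r^{-1/2})\qquad\text{on }\overline\cP\cap\cS\cap\{u\ge0\}.
\end{equation}

As $\ell$ is closed, $p$ lies on a null geodesic in $\cH$ that is future inextendible or ends on $\ell$ \cite[Theorem 8.1.3]{Wal}. In the second case we continue it along $\ell$. Since $p\notin\cP$, the resulting curve has no corner and does not enter $\cP$. In both cases we have a future inextendible null geodesic $\Gamma\subset\cH$ starting at $p$.

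Take $p'\in I^-(p)\cap\cU$ with $u(p')>u_1$. By (iii), a timelike curve from a point of $I^+(p')\setminus\cS$ to $\ell$ can enter $\cS$ only through the compact set $Z=\cS\cap\{r=R_1\}$. Hence $\Gamma$ lies in the union of $\cS$ and the compact set $J^+(p')\cap J^-(Z)$. By global hyperbolicity $\Gamma$ eventually leaves every compact set for good. So it ends in $\cS$, with $r\to\infty$, $x\to\omega$ and $u\to u'\le U$. Its final part has finite length in the coordinates $X=(u,s,\theta)$.

The quadratic form $H$ is $C^1$ and nondegenerate up to $s=0$. Thus the full momentum satisfies $|\dot\xi|=O(|\xi||\dot X|)$. It therefore has a nonzero limit, reached at a finite value of the parameter. Suppose that $\xi_u\to0$. Then $H=0$ forces $\xi_A\to0$. By Hamilton's equations the derivatives of $s,\xi_u,\xi_A$ are $O(s+|\xi_u|+|\xi_A|)$, and Gronwall's inequality gives $s\equiv0$, which is absurd. So after a rescaling $\Gamma$ has the data (\ref{data}), with $u'$ in place of $U$.

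Suppose that $u'<U$. Far out on $\Gamma$ we have $|\theta|=O(1/r)$. Join such a point to $\ell$ by the curve on which $\theta$ is linear in $u$ and $dr/du$ is a large constant. By (\ref{metric}) this curve is timelike. Then $p\in\cP$, a contradiction. Hence $u'=U$.\epf

Fix $R>\max(1,r_0(0))$, independently of $U$. We describe the section $\cH\cap\cN$, truncated at $r=R$, by
\[
\rho(x)=\sup\big(\{R\}\cup\{r>R:(0,r,x)\in\cP\}\big),\qquad
\psi=\log\frac{\rho\kappa}U,\qquad B=\{\rho=R\}.
\]
In Minkowski space $\psi=0$ for $U\ge2R$. We abbreviate $\Cm=\Cm_0(U,\omega)$.

\begin{The}\label{sect}
The function $\rho$ is finite and continuous on $S^2\setminus\{\omega\}$. For $r>R$, the point $(0,r,x)$ lies in $\overline\cP$ if and only if $r\le\rho(x)$. As $z\to\infty$, with $\hat z=z/|z|$,
\begin{equation}\label{psi}
\psi(z)=-\frac{\Cm(\hat z,\hat z)}{U|z|^2}+O(|z|^{-2-2\delta}).
\end{equation}
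Moreover, there is a trace-free quadratic form $b$ such that every generator $\Gamma_y$ through the point of the section over $z$ satisfies
\begin{equation}\label{impact}
|y|^2=U^2|z|^2-b(\hat z,\hat z)+O(|z|^{-2\delta}).
\end{equation}
The values of $y$ remain bounded when $z$ does.
\end{The}

\pf By (\ref{angle}), $\rho$ is locally bounded away from $\omega$. The $r$-lines of $\cN$ are causal, so each meets $\cP$ in an initial interval. Each meets $\cH$ at most once. Indeed, if there were two points, we could follow the $r$-line from the first to the second and then follow a generator. The corner would put the first point in $\cP$. This gives the description of $\overline\cP$. Continuity follows, because $\cP$ is open and $\overline\cP$ is closed.

As $\partial_u$ is timelike on $\cS$, we have $(0,r,\omega)\in\cP$ for all $r\ge R_1$. So $\rho(x)\to\infty$ as $x\to\omega$. For $x$ near $\omega$, a generator through $(0,\rho(x),x)$ stays in $\cS\cap\{r\ge\rho(x)-U\}$. On the other hand, for $y$ in a bounded set, $\Gamma_y$ followed backwards reaches a fixed radius while $u>U/2$. Hence $|y|\to\infty$ as $z\to\infty$.

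A null geodesic tangent to $\cN$ stays in $\cN$ to the future. So $\Gamma_y$ can meet $\cN$ only transversally, and by (iii) at most once. It remains to compute this point for large $|y|$.

Write $y=\lambda e$ with $|e|=1$, and put $\epsilon=\lambda^{-2}$. Replace $(s,\theta,\xi_s,\xi_A)$ by $(\lambda^{-2}s,\lambda^{-1}\theta,\lambda^2\xi_s,\lambda\xi_A)$, which is a canonical transformation, and divide $H$ by $\lambda^2$. The data become those of $y=e$. The Hamiltonian becomes
\[
\xi_u\xi_s+\tfrac12\delta^{AB}\xi_A\xi_B+\epsilon H^0_\epsilon
-\tfrac\epsilon2\,s\,C^{AB}(u,\omega)\xi_A\xi_B+O(\epsilon^{1+\delta}),
\]
with the error measured in $C^1$ on compact sets. The first three terms are the exact Minkowskian Hamiltonian, and $H^0_\epsilon$ is smooth in all variables and in $\epsilon$. For $\epsilon=0$ the solution is $s=2(U-u)$, $\theta=2(U-u)e$, with constant momenta. By Gronwall's inequality the last term changes the solution on $0\le u\le U$ by $O(\epsilon^{1+\delta})$. To first order in $\epsilon$, the effects of the other two perturbations add.

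Consider the shear term alone, and put $c(u)=C(u,\omega)(e,e)$. Then $\xi_A=-e_A$ is constant. Hamilton's equations and $H=0$ give
\[
\frac{d(\xi_s^2)}{du}=\epsilon c,\qquad
\frac{ds}{du}=-\frac{1-\epsilon sc}{2\xi_s^2},\qquad
\frac{d(\theta\cdot e)}{du}=-\frac{1-\epsilon sc}{\xi_s}\,.
\]
Let $I_1=\int_0^U(U-u)c\,du$ and $I_2=\int_0^Uu\,c\,du$. Since $\xi_s^2=\frac14-\epsilon\int_u^Uc$, we find at $u=0$
\[
s=2U+\epsilon(8I_2-4I_1)+O(\epsilon^2),\qquad
\theta\cdot e=2U+\epsilon(4I_2-4I_1)+O(\epsilon^2).
\]
The component of $\theta$ orthogonal to $e$ is $O(\epsilon)$.

We return to the original variables. In Minkowski space the ray meets $\cN$ exactly at $z=y/U$, $r\kappa=U$. We have shown that the shear changes $\log s$ by $2\epsilon(2I_2-I_1)/U$ and $\log|\theta|$ by $2\epsilon(I_2-I_1)/U$, to first order. As $|z|=2/|\theta|$ and $\kappa=2|\theta|^2/(4+|\theta|^2)$, it follows that
\[
\log\frac{r\kappa}U=-\frac{2I_1}{U\lambda^2}+O(\lambda^{-2-2\delta}),\qquad
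U^2|z|^2=\lambda^2+\frac4U(I_1-I_2)+O(\lambda^{-2\delta}),
\]
and $\hat z=e+O(\lambda^{-2})$. Now $2I_1=U^2\Cm(e,e)$, and $b(e,e)=4(I_1-I_2)/U$ is a trace-free form in $e$. This proves the remaining statements.\epf

\subsection{Focusing and the Area Law}

From now on $K$ denotes constants that depend only on $R$, on $\delta$, and on the bounds at $u=0$ for $m$, $C$, $DC$, $D^2C$ and the remainders in (\ref{exp}). They are independent of $U$ and $\omega$.

Consider a smooth graph $r=\rho(x)$ in $\cN$. Let $L$ be its null normal with $Lu=1$, and let $\mathrm{tr}\chi$ be the expansion along $L$. We claim that
\begin{equation}\label{L}
\rho\,\mathrm{tr}\chi=\cL[\rho]:=D_A\big[a^{AB}D_B\log\rho\big]+\rho\,D_A\big[W^A\big]-V .
\end{equation}
Square brackets mean that $r=\rho(x)$ is substituted before differentiating.

To see this, note that the conormal $dr-D_A\rho\,dx^A-q\,du$ is null when
\[
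2q=-V-2W^AD_A\rho-\rho^{-2}a^{AB}D_A\rho D_B\rho .
\]
Then $\partial_u+q\partial_r$ equals $L$ modulo tangent vectors. Vary the graph by $f(\partial_u+q\partial_r)$, with $f$ of compact support. Since $\det h=\det\gamma$, the first variation of area is
\[
\int f\,\mathrm{tr}\chi\,\rho^2\,d\Omega
=\int\Big(2\rho qf-(a^{AB}D_B\rho+\rho^2W^A)D_Af\Big)\,d\Omega .
\]
An integration by parts gives (\ref{L}).

We return to the function $\rho$ of Theorem \ref{sect}.

\begin{The}\label{focus}
The function $\rho$ is locally semiconvex, and for a suitable $K$ the distribution
$\mu=\cL[\rho]+K\mathbf 1_B$ is a nonnegative Radon measure on $S^2\setminus\{\omega\}$. Moreover, with $|B|=\int_Bd\Omega$,
\begin{equation}\label{area}
\lim_{L\to\infty}\int_{|z|\le L}(e^{2\psi}-1)\,d^2z\le\frac{R^2|B|}{U^2}\,.
\end{equation}
\end{The}

\pf Let $x\notin B$, and let $\Gamma(t)$, $t\ge0$, be an affinely parametrized generator through $p=(0,\rho(x),x)$. It is achronal, so it has no pair of conjugate points. For $T>0$, the past light cone of $\Gamma(T)$ is therefore smooth along $\Gamma([0,T))$. It lies in $\overline\cP$. By Raychaudhuri's equation and (i), the square root of its area element is concave on $[0,T]$, and it vanishes at $T$. Hence its expansion along $\dot\Gamma$ at $p$ is at least $-2/T$. Near $p$ this cone cuts $\cN$ in a smooth graph $\rho_T$, and we have
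\begin{equation}\label{barrier}
\rho_T\le\rho,\qquad\rho_T(x)=\rho(x),\qquad\liminf_{T\to\infty}\cL[\rho_T](x)\ge0 .
\end{equation}

Let $x$ range over a compact subset of $S^2\setminus\{\omega\}$, and normalize $\dot\Gamma(0)$ with a Riemannian metric. These vectors have compact closure. Every limit vector is tangent to a future inextendible null geodesic in $\cH$, so by (\ref{angle}) it is transversal to $\cN$. For a fixed small $T$ the functions $\rho_T$ thus have uniformly bounded derivatives up to second order at the points of contact. At points of $B$ the constant $R$ touches $\rho$ from below. It follows that $\rho$ and $w=\log\rho$ are locally semiconvex.

We use the following facts about a semiconvex function \cite[Chapter 6]{EG}. It is locally Lipschitz. Its distributional Hessian is a measure whose singular part is positive semidefinite. Almost everywhere it has a second order Taylor expansion, whose Hessian is the density of the absolutely continuous part.

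Now $\cL[\rho]$ is $a^{AB}D_AD_Bw$ plus a continuous function of $(x,w,Dw)$, and $a$ is positive definite. So $\cL[\rho]$ is a measure with nonnegative singular part. By (\ref{barrier}) its density is nonnegative almost everywhere outside $B$. On $B$ the function $w$ takes its minimum, so there the density is at least $-K$. This proves $\mu\ge0$.

We turn to (\ref{area}). Let $\Gamma=\Gamma_y$ as above, and consider the Jacobi fields $J_i=\partial\Gamma_y/\partial y^i$, taken at fixed $s$ in the far region. The canonical one-form and the symplectic form, evaluated on these variations, are conserved along $\Gamma$. They vanish at $s=0$, because the end point does not depend on $y$. So the $J_i$ are orthogonal to $\dot\Gamma$. In a parallel orthonormal frame of $\dot\Gamma^\perp/\dot\Gamma$ they form a $2\times2$ matrix solution $J$ of the Jacobi equation, with $J^*\dot J$ symmetric. From (\ref{data}) we have $\partial_y\theta=s(I+o(1))$ and $\partial_yu=O(s)$. Hence $J^*J\to I$ as $t\to\infty$.

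For large $t$ and $T$ put
\[
J_T(t)=\frac1T\,J(t)\int_t^T(J^*J)^{-1}dt' .
\]
This solves the Jacobi equation, and we extend it to all $t\ge0$. It vanishes at $T$ with invertible derivative, so it describes the past light cone of $\Gamma(T)$. Thus $|\det J_T|^{1/2}$ is concave on $[0,T]$. As $T\to\infty$, the data $(J_T,\dot J_T)$ at a fixed large $t$ tend to $(J,\dot J)$, so $J_T\to J$ locally uniformly. Therefore $|\det J|^{1/2}$ is concave and nonnegative on $[0,\infty)$, and hence nondecreasing. Its limit is $1$, so
\begin{equation}\label{jac}
|\det J(0)|\le1 .
\end{equation}

On the open set of those $y$ for which $\Gamma_y$ meets $\cN\cap\{r>R\}$, the intersection point $(0,r(y),x(y))$ is a $C^1$ function of $y$. Its derivatives equal $J_i$ modulo $\dot\Gamma$. As $\det h=\det\gamma$, we have $r(y)^2|\operatorname{Jac}x(y)|=|\det J(0)|$. The $y$ that give generators form a relatively closed subset, on which (\ref{jac}) holds.

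For large $\Lambda$ let $Z_\Lambda=\{z:U^2|z|^2\le\Lambda^2+b(\hat z,\hat z)\}$. Since $b$ is trace-free, $Z_\Lambda$ has Euclidean area $\pi\Lambda^2/U^2$. By Theorems \ref{gen} and \ref{sect}, every point of the section over $Z_\Lambda\setminus B$ lies on a generator with $|y|^2\le\Lambda^2+o(1)$. The area formula gives
\[
U^2\int_{Z_\Lambda}e^{2\psi}\,d^2z=\int_{Z_\Lambda}\rho^2\,d\Omega\le\pi\Lambda^2+R^2|B|+o(1).
\]
The set $Z_\Lambda$ differs from the disc $|z|\le\Lambda/U$ by a set of bounded area, on which $e^{2\psi}-1=O(\Lambda^{-2})$. This proves (\ref{area}). The limit exists, because by (\ref{psi}) the circular means of $e^{2\psi}-1$ are $O(|z|^{-2-2\delta})$.\epf

\subsection{Moments of the Expansion}\label{moments}

We identify a trace-free symmetric tensor $S$ at $\omega$ with the complex number $S_{11}+iS_{12}$. Then $\|S\|$ is its modulus, and
\[
\cT_\omega(p)=\frac{2(p_1+ip_2)^2}{p^0-p_3},\qquad\cT_\omega(1,x)=2\kappa z^2 .
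\]
In this subsection $\Psi$ and $P$ are evaluated at $u=0$.

\begin{The}\label{mom}
For $U\ge K$ the nonnegative measure $\nu=\frac U{8\pi}\mu$ on the $z$-plane satisfies
\begin{align*}
\int d\nu&=E-P_3+\varepsilon_1,&\int z\,d\nu&=P_1+iP_2+\varepsilon_2,\\
\int|z|^2d\nu&\le E+P_3+\varepsilon_3,&2\int z^2d\nu&=\Cm+\cG[\Psi](\omega)+\varepsilon_4,
\end{align*}
where $|\varepsilon_j|\le K/\log U$.
\end{The}

\pf Put $\sigma=1/\rho$ and $\sigma_0=\kappa/U$, so that $\sigma=\sigma_0e^{-\psi}$. Both take values in $(0,1]$. Define
\[
\cD=\int(e^{2\psi}-1-2\psi)\,d^2z\ge0,\qquad
\cE=\int|\sigma-\sigma_0|\,d^2z+U^{-1-\delta}.
\]
Both are finite by Theorem \ref{sect}. Since $\sigma^{1+\delta}\le\sigma_0^{1+\delta}+2|\sigma-\sigma_0|$ and $\mathbf 1_B\le(R\sigma)^{1+\delta}$, we have
\begin{equation}\label{small}
\int\sigma^{1+\delta}d^2z+|B|\le K\cE .
\end{equation}

{\it Step 1. Expansion of $\mu$.} We claim that, as distributions on $S^2\setminus\{\omega\}$,
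\begin{equation}\label{mu}
\mu=\Delta\psi+C^{AB}D_AD_B(\sigma-\sigma_0)+2\Psi\sigma+D_AD_Be_2^{AB}+D_Ae_1^A+e_0,
\qquad|e_j|\le K\sigma^{1+\delta}.
\end{equation}
Insert the explicit terms of (\ref{exp}) in (\ref{L}). They give
\[
\Delta\log\rho+D_A(C^{AB}D_B\sigma)-D_BC^{AB}D_A\sigma-\tfrac12\sigma D_AD_BC^{AB}-1+2m\sigma .
\]
This is the sum of the first three terms of (\ref{mu}), because $\Delta\log\kappa=-1$ and $\hD\kappa=0$.

Let $\tilde a$ and $\tilde W$ be the remainders in $a$ and $W$. Put
\[
\mathsf A=-\int_r^\infty\tilde a\,\frac{dr'}{r'},\qquad
\mathsf Y=-\int_r^\infty r'\,\partial_r\tilde W\,dr' .
\]
These tensors and their first angular derivatives are bounded by $Kr^{-1-\delta}$. The chain rule for the locally Lipschitz function $\rho$ gives
\[
\tilde a^{AB}D_B\log\rho=D_B[\mathsf A^{AB}]-D_B\mathsf A^{AB},\qquad
\rho D_A[\tilde W^A]=D_A[\mathsf Y^A]-D_A\mathsf Y^A+\rho D_A\tilde W^A .
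\]
Here the derivatives of $\mathsf A$, $\mathsf Y$, $\tilde W$ without brackets are taken at fixed $r$. These terms, the remainder in $V$, and $K\mathbf 1_B$ all have the form claimed in (\ref{mu}).

\smallskip
{\it Step 2. The moments.} Let $f$ be one of $1,z,z^2,|z|^2$. Let $\zeta$ be a smooth nonincreasing function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $f_L=f\,\zeta(|z|/L)$. Using the coordinate $\theta$ near $\omega$, we see that $|D^jf_L|\le K\kappa^{-2}$ for $j\le2$, uniformly in $L\ge1$. We test (\ref{mu}) with $f_L$. By $\kappa^{-2}d\Omega=d^2z$ and (\ref{small}),
\begin{equation}\label{test}
\Big|\int f_L\,d\mu-\int\psi\,\Delta_zf_L\,d^2z-\frac2U\int\Psi\kappa f_L\,d\Omega\Big|\le K\cE ,
\end{equation}
where $\Delta_z$ is the flat Laplacian.

Let $L\to\infty$ with $U$ fixed. The functions $\kappa f$ are $1-x_3$, $x_1+ix_2$, $\frac12\cT_\omega(1,x)$ and $1+x_3$. So the limit of the last integral is given by (\ref{P}) and (\ref{kernel}). For the middle integral we use (\ref{psi}).

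If $f=1$ or $f=z$, then $\Delta_zf_L=O(1/L)$ is supported in $L\le|z|\le2L$, and the limit is $0$.

If $f=z^2$, write $z=Lte^{i\phi}$. Then $\Delta_zf_L=e^{2i\phi}(t^2\zeta''+5t\zeta')$, and $\int_0^\infty(t\zeta''+5\zeta')\,dt=-4$. Also $\int_0^{2\pi}e^{2i\phi}\Cm(\hat z,\hat z)\,d\phi=\pi\Cm$. The limit is $4\pi\Cm/U$.

If $f=|z|^2$, then $\Delta_zf_L$ is radial, uniformly bounded, and tends to $4$. The circular means of $\psi$ are $O(|z|^{-2-2\delta})$. By (\ref{area}) and (\ref{small}) the limit is
\[
4\lim_{L\to\infty}\int_{|z|\le L}\psi\,d^2z
=2\lim_{L\to\infty}\int_{|z|\le L}(e^{2\psi}-1)\,d^2z-2\cD\le K\cE-2\cD .
\]

By monotone convergence $1$ and $|z|^2$ are $\mu$-integrable, and hence so are $z$ and $z^2$. We obtain the four relations of the theorem with $|\varepsilon_j|\le KU\cE$. Since $\int|z|^2d\mu\ge0$, we also obtain
\begin{equation}\label{D}
\cD\le K(U^{-1}+\cE).
\end{equation}

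\smallskip
{\it Step 3. Absorbing the errors.} The integrand $\varphi=e^{2\psi}-1-2\psi$ of $\cD$ is at least a fixed positive multiple of $\min(\psi^2,|\psi|)$. Therefore
\[
|\sigma-\sigma_0|\le
\begin{cases}
K\sigma_0\min(|\psi|,1)\le KU^{-1}\kappa\,\varphi^{1/2}&\text{if }\psi\ge-1,\\[2pt]
\sigma\le2U^{-1/2}\le KU^{-1/2}\varphi&\text{if }-\frac12\log U\le\psi<-1,\\[2pt]
1\le K\varphi/\log U&\text{if }\psi<-\frac12\log U .
\end{cases}
\]
We integrate, using the Cauchy--Schwarz inequality and $\int\kappa^2d^2z=4\pi$, and get
\[
\cE\le K\Big(\frac{\cD^{1/2}}U+\frac{\cD}{\log U}+U^{-1-\delta}\Big).
\]
Insert this in (\ref{D}). Since $\cD$ is finite, for $U\ge K$ the terms containing $\cD$ can be absorbed on the left. This gives $\cD\le K/U$, and then $\cE\le K/(U\log U)$.\epf

\subsection{Permanent Displacement Formula}

We can now prove the basic estimate. When $P=0$, both $\cT_\omega(P)$ and $M^2/(E-\vec P\cdot\omega)$ are to be read as zero.

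\begin{The}\label{ineq}
Let $(\cM,g)$ be a radiating spacetime and let $u_0>u_-$. Then $P(u_0)$ is future timelike or zero. There is a constant $K$, depending only on the metric coefficients along the cone $u=u_0$, such that for all $u\ge u_0+K$ and all $\omega\in S^2$
\begin{equation}\label{estimate}
\Big\|\Cm_{u_0}(u,\omega)+\cG[\Psi(u_0)](\omega)-\cT_\omega(P(u_0))\Big\|
\le\frac{2M(u_0)^2}{E(u_0)-\vec P(u_0)\cdot\omega}+\frac K{\log(u-u_0)}\,.
\end{equation}
In particular the mean shear stays bounded as $u\to\infty$, uniformly on $S^2$. Final values exist in every direction, and they do not depend on $u_0$.
\end{The}

The statement about $P$ is familiar under the dominant energy condition \cite{SY,AH}. We need it under the present hypotheses, so we include it in the proof.

\medskip
\pf We use Theorem \ref{mom} with $U=u-u_0$. Letting $U\to\infty$ in $\int d\nu\ge0$ gives $E\ge\vec P\cdot\omega$ for every $\omega$. So $P(u_0)$ is future causal or zero, for every $u_0$.

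Suppose that $E>P_3$, and put $z_0=(P_1+iP_2)/(E-P_3)$. Up to errors bounded by $K(1+|z_0|^2)/\log U$, we have
\[
2\int(z-z_0)^2d\nu=\Cm+\cG[\Psi]-\cT_\omega(P),\qquad
\int|z-z_0|^2d\nu\le E+P_3-\frac{P_1^2+P_2^2}{E-P_3}=\frac{M^2}{E-P_3}\,.
\]
Since $\nu\ge0$, we have $|\int(z-z_0)^2d\nu|\le\int|z-z_0|^2d\nu$, and (\ref{estimate}) follows. If $P$ is timelike, $|z_0|$ is bounded uniformly in $\omega$. If $P=0$, the same argument applies with $z_0=0$.

Suppose that $P=P(u_0)$ were null. By (\ref{bondi}), $\Psi(u_0)-\Psi(u)$ is continuous and nonnegative for $u>u_0$. Unless it vanishes, $P(u_0)-P(u)$ is future timelike, which is impossible because $P(u)$ is future causal or zero. So $\partial_uC=0$ for $u\ge u_0$. The inequality just proved then gives
\[
C(u_0,\omega)+\cG[\Psi(u_0)](\omega)=\cT_\omega(P)\qquad\text{for }\omega\ne\vec P/E .
\]
The left side is continuous on $S^2$. The right side has no limit at $\vec P/E$: its norm tends to $4E$, and its principal axes depend on the direction of approach. This contradiction shows that $P$ is not null.

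Finally, for two base points $u_0$ and $u_0'$, (\ref{mean}) gives
$(u-u_0)^2\Cm_{u_0}-(u-u_0')^2\Cm_{u_0'}=O(u)$. Both means are bounded, so they differ by $O(1/u)$, uniformly on $S^2$.\epf

Define
\[
F_{u_0}(x)=\int_{u_0}^\infty\Big(\tfrac18|\partial_uC|^2+4\pi\tau\Big)du .
\]
In the EM case the integrand is $\frac18|\partial_uC|^2+|A|^2$. By (\ref{bondi}) and $E\ge0$, we have $F_{u_0}\in L^1(S^2)$, and $\Psi(u)\to\Psi(u_0)-F_{u_0}$ in $L^1$ as $u\to\infty$. So $P(u)$ has a limit $P^+$, which is future causal or zero. For a source initially at rest we put $F=F_{-\infty}$; its mean $\bar F$ is $M_0-E^+$.

\begin{The}\label{displ}
Let $(\cM,g)$ be a radiating spacetime, and let $C^+(\omega)$ be any final value of the shear in a direction $\omega$.

\smallskip\noindent
(a) Unless $P^+$ is a nonzero null vector pointing in the direction $\omega$, we have for every $u_0$
\begin{equation}\label{formula}
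C^+(\omega)=\cG[F_{u_0}-\Psi(u_0)](\omega)+\cT_\omega(P^+)+\cR,\qquad
\|\cR\|\le\frac{2(M^+)^2}{E^+-\vec P^+\cdot\omega}\,.
\end{equation}
For a source initially at rest this is the formula (\ref{main1}).

\smallskip\noindent
(b) If the source is initially at rest and $P^+=0$, then the mean shear converges uniformly on $S^2$, and $C^+-C^-=\cG[F]$. In particular, as distributions,
\begin{equation}\label{hodge}
\operatorname{div}(C^+-C^-)=D\Phi,\qquad\Delta\Phi=4(F-\bar F).
\end{equation}

\smallskip\noindent
(c) If the source is initially at rest with mass $M_0$, then for every $\omega$
\[
\|C^+(\omega)-C^-(\omega)\|\le2M_0 .
\]
\end{The}

\pf Let $u\to\infty$ in (\ref{estimate}) along a sequence that defines $C^+(\omega)$. As the base point does not matter, we obtain for every $u'>u_-$
\begin{equation}\label{disc}
\big\|C^+(\omega)+\cG[\Psi(u')](\omega)-\cT_\omega(P(u'))\big\|
\le\frac{2M(u')^2}{E(u')-\vec P(u')\cdot\omega}\,.
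\end{equation}
Since $\|\cT_\omega(P)\|+2M^2/(E-\vec P\cdot\omega)=2(E+\vec P\cdot\omega)$, this implies
\begin{equation}\label{disc2}
\big\|C^+(\omega)+\cG[\Psi(u')](\omega)\big\|\le2\big(E(u')+\vec P(u')\cdot\omega\big).
\end{equation}

Let $u'\to\infty$, in (\ref{disc}) if $P^+\ne0$ and in (\ref{disc2}) if $P^+=0$. The $L^1$ convergence of $\Psi$ gives (\ref{formula}). For a source initially at rest, let $u_0\to-\infty$ and use (\ref{early}). This proves (a).

In case (b), (\ref{estimate}) shows in the same way that
\[
\limsup_{u\to\infty}\ \sup_{S^2}\big\|\Cm_{u_0}(u)+\cG[\Psi(u')]\big\|\le4E(u').
\]
As $u'\to\infty$, the right side tends to zero, and $\cG[\Psi(u')]$ tends uniformly to $-C^--\cG[F]$. This proves the uniform convergence. The function $F$ has no harmonics of degree one, because the initial and final spatial momenta vanish. So (\ref{hodge}) follows from (\ref{green}), with $\Phi=\frac12(\Delta+2)\alpha$.

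For (c), let $u'\to-\infty$ in (\ref{disc2}) and use (\ref{early}).\epf

Up to normalization, (\ref{hodge}) is the system obtained in \cite{CK,Chr} for the vacuum and in \cite{BCY} for the EM equations.

\subsection{Optimality of the Constant}

\begin{The}\label{sharp}
Let $\omega\in S^2$, and let $S$ be a trace-free symmetric tensor at $\omega$ with $\|S\|<2M_0$. There is a radiating spacetime, initially at rest with mass $M_0$ and obeying the dominant energy condition, in which the shear converges and $C^+(\omega)-C^-(\omega)=S$. Hence the constant $2$ in (\ref{main2}) and (\ref{estimate}) cannot be lowered.
\end{The}

\pf By scaling we may take $M_0=1$. Let $F_*$ range over the smooth positive even functions on $S^2$ with mean $1$. The values $\cG[F_*](\omega)$ form a convex set that is invariant under rotations about $\omega$. If $F_*$ concentrates at $\pm e$, where $e\perp\omega$, they tend to $\cT_\omega(1,e)$, which has norm $2$. So we can choose $F_*$ with $\cG[F_*](\omega)=S$. Let $\alpha$ solve $\Delta(\Delta+2)\alpha=4(1-F_*)$.

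On $\{t\in\mathbb R,\ \varrho>0\}\times S^2$ consider the Robinson--Trautman metric
\[
g=-\mathsf H\,dt^2-2\,dt\,d\varrho+\varrho^2Q^{-2}\gamma,\qquad
\mathsf H=k-2\varrho\,\partial_t\log Q-\frac{2\mathsf m(t)}\varrho,
\]
where $k=Q^2(1+\Delta\log Q)$. For any $Q(t,x)>0$ its Ricci tensor is \cite[Section 28.3]{Ste}
\[
\mathrm{Ric}=\frac1{2\varrho^2}\big(Q^2\Delta k+12\,\mathsf m\,\partial_t\log Q-4\dot{\mathsf m}\big)\,dt^2 .
\]
We take $\mathsf m=(1+e^{\epsilon t})^{-1}$ and $Q=1+\dot{\mathsf m}\alpha$. Then $0<-\dot{\mathsf m}\le\epsilon$ and $|\ddot{\mathsf m}|\le\epsilon|\dot{\mathsf m}|$. So the bracket equals $4|\dot{\mathsf m}|(F_*+O(\epsilon))$, which is positive for small $\epsilon>0$. The matter is null dust of positive density.

On future causal curves $\dot t\ge0$ and $2\dot\varrho\ge-\mathsf H\dot t$. We have $\mathsf H\le2N(1+\varrho)$ for some constant $N$. Hence $t$ and $(1+\varrho)e^{Nt}$ are nondecreasing, and their sum is a time function. For bounded $t$ and small $\varrho$ we have $\mathsf H<0$, so $\varrho$ cannot decrease there. Thus the spacetime is strongly causal, and its causal diamonds have compact closure. It is therefore globally hyperbolic.

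The metric $\varrho^{-2}Q^2g$ is smooth in $(t,1/\varrho,x)$ up to $1/\varrho=0$, and it induces $\gamma$ there. The Bondi time on this boundary satisfies $\partial_tu=Q$. We take
\[
u=t+(\mathsf m(t)-1)\alpha .
\]
The null hypersurfaces issuing from the cuts of constant $u$ give Bondi--Sachs coordinates with (ii) and (iv). This is the standard construction \cite{TW}; it is written out for the axisymmetric members of this family in \cite{GK}.

We restrict the coordinates to a region where $V\le2$ and $|u-t|\le N'$, for some constant $N'$. There $r+u$ is nondecreasing on causal curves. So a causal curve starting far enough out stays in this region until $u$ has increased by $2N'$. As $t$ is monotone, $u$ can never afterwards be below its initial value. After enlarging $r_0$ we obtain (iii).

The coefficients $m$ and $C$ at a point depend continuously on finitely many derivatives of the conformal metric and of the boundary values of $u$. As $t\to-\infty$, these tend to those of the Schwarzschild metric of mass $1$, with $u=t$. So $m\to1$ and $C\to0$, with all derivatives. As $t\to\infty$, they tend to those of Minkowski space with the supertranslated time $u=t-\alpha$, whose shear is $-2\hD\alpha$. By (\ref{green}), $C^+=-2\hD\alpha=\cG[F_*]$.\epf

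These examples contain null dust and emerge from a white hole. We do not prove here that the constant remains optimal among vacuum solutions.

\section{Wave Experiments}

We now express the results in terms of the interferometer experiment described in \cite{Chr,BCY}. The detector is at distance $r$ from the source, in the direction $\omega$. An uncharged free test mass is initially at rest at the position $X_0$ relative to a reference mass. The vector $X_0$ is orthogonal to $\omega$, and $|X_0|=d_0$. As in those papers, we keep the leading order in $1/r$ at each retarded time before passing to late times.

To this order the Jacobi equation and its solution are
\[
\ddot X^A=\frac1{2r}\,\partial_u^2C_{AB}\,X_0^B,\qquad
X^A(u)-X_0^A=\frac1{2r}\big(C_{AB}(u,\omega)-C^-_{AB}(\omega)\big)X_0^B .
\]
If the test mass settles at a final position, its permanent displacement is
\[
\triangle X=\frac1{2r}\,(C^+-C^-)X_0 .
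\]
If it keeps moving, the same expression gives the limit points of its average displacement in the sense of (\ref{mean}). By Theorem \ref{ineq} this average stays bounded.

Theorem \ref{displ}(a) gives
\[
\Big|\triangle X-\frac1{2r}\big(\cG[F](\omega)+\cT_\omega(P^+)\big)X_0\Big|
\le\frac{d_0}r\,\frac{(M^+)^2}{E^+-\vec P^+\cdot\omega}\,.
\]
The gravitational and the electromagnetic radiation enter through $F$ in the same way as for small data. Everything else the source does, apart from its recoil, is limited by the mass it leaves behind. If $\vec P^+=0$, the right side is $d_0M^+/r$.

Finally, restoring the units in Theorem \ref{displ}(c), we obtain
\[
\frac{|\triangle X|}{d_0}\le\frac{GM_0}{c^2r}\,.
\]
The permanent strain of the detector is at most the Newtonian potential of the source at the detector, divided by $c^2$. By Theorem \ref{sharp}, every smaller value occurs.

\begin{thebibliography}{99}
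\bibitem{AH} A. Ashtekar, G. T. Horowitz. Energy-momentum of isolated systems cannot be null. Phys. Lett. A 89 (1982), 181.
\bibitem{BS} E. Bianchi, A. Satz. Mechanical laws of the Rindler horizon. arXiv:1305.4986.
\bibitem{BCY} L. Bieri, P. Chen, S.-T. Yau. Null asymptotics of solutions of the Einstein--Maxwell equations in general relativity and gravitational radiation. Adv. Theor. Math. Phys. 15 (2011), 1085.
\bibitem{BBM} H. Bondi, M. G. J. van der Burg, A. W. K. Metzner. Gravitational waves in general relativity VII. Proc. Roy. Soc. A 269 (1962), 21.
\bibitem{BHK} R. Bousso, I. Halpern, J. Koeller. Information content of gravitational radiation and the vacuum. arXiv:1607.03122.
\bibitem{BT} V. B. Braginsky, K. S. Thorne. Gravitational-wave bursts with memory and experimental prospects. Nature 327 (1987), 123.
\bibitem{vdB} M. G. J. van der Burg. Gravitational waves in general relativity X. Proc. Roy. Soc. A 310 (1969), 221.
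\bibitem{Chr} D. Christodoulou. Nonlinear nature of gravitation and gravitational-wave experiments. Phys. Rev. Lett. 67 (1991), 1486.
\bibitem{CK} D. Christodoulou, S. Klainerman. The Global Nonlinear Stability of the Minkowski Space. Princeton University Press, 1993.
\bibitem{CDGH} P. T. Chru\'sciel, E. Delay, G. J. Galloway, R. Howard. Regularity of horizons and the area theorem. Ann. Henri Poincar\'e 2 (2001), 109.
\bibitem{EG} L. C. Evans, R. F. Gariepy. Measure Theory and Fine Properties of Functions. CRC Press, 1992.
\bibitem{Fra} J. Frauendiener. Note on the memory effect. Class. Quantum Grav. 9 (1992), 1639.
\bibitem{Gal} G. J. Galloway. Maximum principles for null hypersurfaces and null splitting theorems. Ann. Henri Poincar\'e 1 (2000), 543.
\bibitem{GK} U. von der G\"onna, D. Kramer. Pure and gravitational radiation. arXiv:gr-qc/9711001.
\bibitem{Haw} S. W. Hawking. Gravitational radiation from colliding black holes. Phys. Rev. Lett. 26 (1971), 1344.
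\bibitem{JP} T. Jacobson, R. Parentani. Horizon entropy. Found. Phys. 33 (2003), 323.
\bibitem{MW} T. M\"adler, J. Winicour. The sky pattern of the linearized gravitational memory effect. arXiv:1605.01273.
\bibitem{Mor} O. M. Moreschi. Supercentre of mass system at future null infinity. Class. Quantum Grav. 5 (1988), 423.
\bibitem{PSW} R. Penrose, R. D. Sorkin, E. Woolgar. A positive mass theorem based on the focusing and retardation of null geodesics. arXiv:gr-qc/9301015.
\bibitem{Sac} R. K. Sachs. Gravitational waves in general relativity VIII. Proc. Roy. Soc. A 270 (1962), 103.
\bibitem{SY} R. Schoen, S.-T. Yau. Proof that the Bondi mass is positive. Phys. Rev. Lett. 48 (1982), 369.
\bibitem{Ste} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt. Exact Solutions of Einstein's Field Equations, 2nd edition. Cambridge University Press, 2003.
\bibitem{TW} L. A. Tamburino, J. H. Winicour. Gravitational fields in finite and conformal Bondi frames. Phys. Rev. 150 (1966), 1039.
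\bibitem{Tho} K. S. Thorne. Gravitational-wave bursts with memory: the Christodoulou effect. Phys. Rev. D 45 (1992), 520.
\bibitem{Wal} R. M. Wald. General Relativity. University of Chicago Press, 1984.
\bibitem{WW} A. G. Wiseman, C. M. Will. Christodoulou's nonlinear gravitational-wave memory: evaluation in the quadrupole approximation. Phys. Rev. D 44 (1991), R2945.
\bibitem{ZP} Ya. B. Zel'dovich, A. G. Polnarev. Radiation of gravitational waves by a cluster of superdense stars. Sov. Astron. 18 (1974), 17.
\bibitem{Zip} N. Zipser. Part II of: L. Bieri, N. Zipser, Extensions of the Stability Theorem of the Minkowski Space in General Relativity. AMS/IP Studies in Advanced Mathematics 45, 2009.
\end{thebibliography}

\end{document}
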